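\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem*{theoremF}{Theorem F}

\begin{document}

\title{On the limit set of the continued fraction of the Thue-Morse constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial quotients of the Thue-Morse constant $\tau$ are known to be
unbounded. We study the complexity of their sequence, and prove that the
limit points of the orbit of $\tau$ under the Gauss map form a set of
Hausdorff dimension at least $1/2$. We deduce this from the density modulo
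one of the sequence $q_n^{-1}|q_n\tau-p_n|^{-1}$, where $p_n/q_n$ are the
convergents to $\tau$. The dimension bound also holds for all rational
M\"obius images of $\tau$, and for the Thue-Morse numbers in a set of bases
of positive density.
\end{abstract}

\section{Introduction}

Let $t_k\in\{0,1\}$ be the parity of the sum of the binary digits of $k$.
Allouche and Shallit~\cite[p.~403]{AS} asked whether the Thue-Morse constant
$$
\tau:=\sum_{k=0}^\infty \frac{t_k}{2^{k+1}}=0.41245403364\ldots
$$
has bounded partial quotients. Bugeaud~\cite{B} showed that its
irrationality exponent is $2$. Bugeaud and Queff\'elec~\cite{BQ} found
infinitely many partial quotients equal to $4$ or $5$, and infinitely many
that are at least $50$. Badziahin and Zorin~\cite{BZ1} then proved that the
partial quotients are unbounded. They extended this to many other bases
in~\cite{BZ1,BZ2}.

These results concern single partial quotients. They say little about the
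blocks that occur in the expansion. The blocks that occur infinitely often
are recorded by the \emph{limit set} $\Omega(\zeta)$ of an irrational number
$\zeta=[a_0;a_1,a_2,\ldots]$. This is the set of limit points of the tails
$[0;a_n,a_{n+1},\ldots]$, that is, of the orbit of $\zeta$ under the Gauss
map. For almost every $\zeta$ it is the interval $[0,1]$.

For numbers with a patterned expansion the limit set is small, whether or
not the partial quotients are bounded. Thus $\Omega(e)=\{0,1/2,1\}$. The
number $\sum 2^{-2^k}$, which like $\tau$ has automatic binary digits, has a
bounded continued fraction generated by folding~\cite{Sh,PS}, and its limit
set has dimension zero. As far as we know, the earlier results on $\tau$ do
not even exclude that $\Omega(\tau)$ is countable.

In this paper we show that the expansion of $\tau$ is not of this kind. In
Theorem~\ref{th_tau} we prove that
$$
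\dim_H\Omega(\tau)\ge \frac12 .
$$
One expects $\Omega(\tau)=[0,1]$, and we do not prove this.
Corollary~\ref{cor_values} gives some information on the values which the
partial quotients take infinitely often. In Theorem~\ref{th_bases} we extend
the dimension bound to rational M\"obius images and to other bases.

The proof uses the Laurent series
\begin{equation}\label{def_g}
g(x):=\sum_{k=0}^\infty(-1)^{t_k}x^{-k-1}
=x^{-1}\prod_{j=0}^\infty\bigl(1-x^{-2^j}\bigr),
\end{equation}
which converges for $|x|>1$ and satisfies
\begin{equation}\label{eq_func}
g(x)=(x-1)g(x^2),\qquad g(2)=1-2\tau .
\end{equation}
We need the following technique from~\cite{BZ1,BZ2}. One iterates a
convergent to $g(x)$ by means of~\eqref{eq_func}, substitutes an integer for
$x$, and uses Hensel's lemma to make the numerator and the denominator share
a high power of a prime.

In Section~\ref{sec_factors} we show that for one particular convergent this
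can be done for the primes $3$ and $5$ at once, with independently
prescribed exponents. We also compute the exact limit of the quality of the
reduced fractions. The reciprocals of these limits form an orbit of the
semigroup generated by $9$ and $25$, so by a theorem of Furstenberg they are
dense modulo one. By Perron's formula, every real number is then congruent
modulo one to a limit of tails of the expansion plus a limit of its reversed
beginnings. In Section~\ref{sec_dim} we show that such a covering forces the
lower bound on the dimension.

\section{Definitions and preparatory results on continued fractions}
\label{sec_prep}

Let $\zeta=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_n/q_n$.
For $n\ge1$ put
$$
x_n:=[0;a_{n+2},a_{n+3},\ldots],\qquad y_n:=[0;a_n,\ldots,a_1],\qquad
\lambda_n:=\frac{1}{q_n|q_n\zeta-p_n|}.
$$
These quantities are linked by Perron's formula
\begin{equation}\label{eq_perron}
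\lambda_n=a_{n+1}+x_n+y_n .
\end{equation}

\begin{definition}
We denote by $\Omega(\zeta)$, $\Omega^*(\zeta)$ and $\Lambda(\zeta)$ the
sets of finite limit points of the sequences $(x_n)$, $(y_n)$ and
$(\lambda_n)$ respectively. A positive integer is a \emph{recurrent value}
of $\zeta$ if it equals $a_n$ for infinitely many $n$.
\end{definition}

The sets $\Omega(\zeta)$ and $\Omega^*(\zeta)$ are compact subsets of
$[0,1]$.

\begin{lemma}\label{lem_perron}
Let $\lambda\in\Lambda(\zeta)$. Then
$\lambda\in\ZZ+\Omega(\zeta)+\Omega^*(\zeta)$. If $\lambda\notin\ZZ$, then
at least one of $\lfloor\lambda\rfloor-1$ and $\lfloor\lambda\rfloor$ is a
recurrent value of $\zeta$.
\end{lemma}

\begin{proof}
Take a subsequence along which $\lambda_n\to\lambda$. By~\eqref{eq_perron}
the integers $a_{n+1}$ are bounded along it. Passing to a further
subsequence, we may assume that $a_{n+1}$ is constant and that $x_n$ and
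$y_n$ converge. In the limit, \eqref{eq_perron} gives the first claim. It
also shows that the constant value of $a_{n+1}$ lies in
$[\lambda-2,\lambda]$, which gives the second.
\end{proof}

The next lemma produces elements of $\Lambda(\zeta)$ from approximations to
a rationally related number.

\begin{lemma}\label{lem_mobius}
Let $\xi$ be irrational and let $\zeta=(A\xi+B)/(C\xi+D)$, where $A,B,C,D$
are integers with $\Delta:=|AD-BC|\ne0$. Assume that there are pairs of
coprime integers $(u_k,v_k)$ such that
$$
v_k\to\infty,\qquad v_k|v_k\xi-u_k|\to 1/\lambda,\qquad
\mbox{where }2\Delta<\lambda<\infty .
$$
Then $h^2\lambda/\Delta\in\Lambda(\zeta)$ for some positive divisor $h$ of
$\Delta$.
\end{lemma}

\begin{proof}
Put $u_k'=Au_k+Bv_k$ and $v_k'=Cu_k+Dv_k$. Then
$$
v_k'\zeta-u_k'=\frac{(AD-BC)(v_k\xi-u_k)}{C\xi+D},\qquad
\frac{v_k'}{v_k}\to C\xi+D\ne 0 .
$$
Hence $|v_k'|\to\infty$ and $|v_k'(v_k'\zeta-u_k')|\to\Delta/\lambda$. Since
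$u_k$ and $v_k$ are coprime, $\gcd(u_k',v_k')$ divides $\Delta$. Along a
subsequence it is equal to a constant $h$. After we divide $u'_k$ and $v'_k$
by $h$, the limit becomes $\Delta/(h^2\lambda)<1/2$. By Legendre's theorem
the reduced fractions are convergents to $\zeta$ for large $k$.
\end{proof}

We will use the following result~\cite[Theorem~IV.1]{F}.

\begin{theoremF}[Furstenberg]
Let $m_1,m_2\ge2$ be multiplicatively independent integers and let $\theta$
be irrational. Then the numbers $m_1^im_2^j\theta$, $i,j\ge0$, are dense
modulo one.
\end{theoremF}

Finally we recall some standard facts on continuants. For a word
$w=b_1\ldots b_n$ over $\NN$, let $K(w)$ be the denominator of
$[0;w]:=[0;b_1,\ldots,b_n]$. For the empty word we put $K(w)=1$. The value
$K(w)$ does not change when $w$ is reversed, and
\begin{equation}\label{eq_cont}
K(ww')\ge K(w)K(w'),\qquad bK(w)\le K(wb)\le 2bK(w)\quad(b\in\NN).
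\end{equation}
Let $I(w)$ be the closure of the set of irrational numbers in $(0,1)$ whose
expansion begins with $w$. It is an interval, and its length satisfies
\begin{equation}\label{eq_cyl}
\tfrac12K(w)^{-2}\le|I(w)|\le K(w)^{-2}.
\end{equation}
If neither of the words $w,w'$ is a prefix of the other, then $I(w)$ and
$I(w')$ have disjoint interiors.

\section{The dimension of limit sets}\label{sec_dim}

In this section $\zeta$ is an arbitrary irrational number, and we write
$\Omega$ and $\Omega^*$ for $\Omega(\zeta)$ and $\Omega^*(\zeta)$. Our aim
is to bound the dimension of $\Omega+\Omega^*$ in terms of the Hausdorff
dimension of $\Omega$ alone.

Let $\LL$ be the set of finite words, including the empty one, which occur
infinitely often in $a_1a_2\ldots$. Every factor of a word in $\LL$ belongs
to $\LL$. An irrational number in $(0,1)$ lies in $\Omega$ if and only if
all prefixes of its expansion belong to $\LL$. If an irrational number lies
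in $\Omega^*$, then the reversals of all prefixes of its expansion belong to
$\LL$. Define
$$
Z(s):=\sum_{w\in\LL}K(w)^{-2s},\qquad
\delta:=\inf\{s>0\;:\;Z(s)<\infty\}.
$$
At most $2k$ words satisfy $K(w)=k$, so $\delta\le1$.

\begin{lemma}\label{lem_box}
The upper box dimension of $\Omega^*\setminus\QQ$ is at most
$\max\{1/2,\delta\}$.
\end{lemma}

\begin{proof}
Fix $s>\max\{1/2,\delta\}$ and $T\ge1$. Given $y\in\Omega^*\setminus\QQ$,
let $w$ be the longest prefix of its expansion with $K(w)\le T$, and let $b$
be the next letter. Then
$$
|y-[0;w]|<\frac1{K(w)K(wb)}<\frac1{K(w)T}.
$$
The interval defined by this inequality can be covered by at most $3T/K(w)$
intervals of length $T^{-2}$. The reversal of $w$ belongs to $\LL$ and has
the same continuant. Since $2s>1$, the total number of intervals needed to
cover $\Omega^*\setminus\QQ$ is at most
$$
3\sum_{w\in\LL,\ K(w)\le T}\frac{T}{K(w)}\le
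3\sum_{w\in\LL}\left(\frac T{K(w)}\right)^{2s}=3Z(s)T^{2s}.
$$
Hence the upper box dimension is at most $s$.
\end{proof}

The proof of the next lemma adapts a compactness argument of
Furstenberg~\cite[Proposition~III.1]{F}. Extra steps are needed because the
alphabet is infinite, and because an efficient cover by arbitrary intervals
need not give an efficient cover by the intervals $I(w)$.

\begin{lemma}\label{lem_exp}
We have $\delta\le\max\{1/2,\dim_H\Omega\}$.
\end{lemma}

\begin{proof}
Assume the contrary. Choose $\sigma>\dim_H\Omega$ and $\varepsilon>0$ such
that $\sigma(1+\varepsilon)<\delta$. Then choose $s<\delta$ so close to
$\delta$ that
\begin{equation}\label{eq_s}
s>1/2,\qquad s>\sigma(1+\varepsilon),\qquad s+\varepsilon(s-1/2)>\delta .
\end{equation}
We will show that $Z(s)<\infty$, which contradicts $s<\delta$.

Let $X$ be the set of limit points of the sequences $(a_n,a_{n+1},\ldots)$
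in the compact space $(\NN\cup\{\infty\})^\NN$. It is compact. A finite word
over $\NN$ belongs to $\LL$ if and only if it is a prefix of an element of
$X$. We cover $X$ by open sets of two types, and assign a weight to each.
\begin{itemize}
\item For a non-empty word $w$, the set $U(w)$ consists of the sequences
beginning with $w$. Its weight is $K(w)^{-2s}$.
\item For any word $w$ and real $M\ge1$, the set $U(w,M)$ consists of the
sequences beginning with $wb$, where $M\le b\le\infty$. Its weight is the
sum of $K(wb)^{-2s}$ over the finite $b\ge M$. By~\eqref{eq_cont} this is at
most $c\,K(w)^{-2s}M^{1-2s}$, where $c=2s/(2s-1)$.
\end{itemize}
The cover consists of three families, each of total weight at most $1/4$.

\medskip
\noindent{\bf First family.} There are countably many words $w$ over $\NN$.
Choose numbers $M_w\ge1$ so large that the sets $U(w,M_w)$ have total weight
at most $1/4$. They cover every sequence that contains the letter $\infty$.

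\medskip
\noindent{\bf Second family.} Take the sets $U(w,K(w)^\varepsilon)$ with
$w\in\LL$ and $K(w)\ge K_0$. Their total weight is at most
$$
c\sum_{w\in\LL,\ K(w)\ge K_0}K(w)^{-2s-\varepsilon(2s-1)} .
$$
By~\eqref{eq_s} this is the tail of a convergent series. We fix $K_0\ge 2$
so that it is at most $1/4$.

\medskip
\noindent{\bf Third family.} Only finitely many words satisfy $K(w)<K_0$.
Let $M$ be the largest of the corresponding numbers $M_w$. If a sequence
$(b_1,b_2,\ldots)\in X$ is not covered yet, then all its letters are finite
and
\begin{equation}\label{eq_slow}
b_{n+1}\le M\,K(b_1\ldots b_n)^\varepsilon\quad\mbox{for all }n\ge0 .
\end{equation}
Let $Y\subset\Omega$ be the set of numbers $[0;b_1,b_2,\ldots]$ given by
these sequences. Since $\sigma>\dim_H\Omega$, we can cover $Y$ by intervals
$J_i$ with $0<|J_i|<1/(8M^2)$ and with $\sum|J_i|^\sigma$ as small as we
wish.

Let $J$ be one of these intervals and let $x\in Y\cap J$. Let $w$ be the
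longest prefix of the expansion of $x$ with $|I(w)|>|J|$, and let $b$ be the
next letter. By~\eqref{eq_cont}, \eqref{eq_cyl} and~\eqref{eq_slow},
$$
|J|\ge|I(wb)|\ge\frac{1}{8M^2K(w)^{2+2\varepsilon}} .
$$
Thus $w$ is not empty, and by~\eqref{eq_s} we have
$$
K(w)^{-2s}\le(8M^2|J|)^{s/(1+\varepsilon)}\le(8M^2|J|)^\sigma .
$$
Among the words $w$ obtained from the points of $Y\cap J$, keep those which
have no proper prefix among the others. The corresponding intervals $I(w)$
have disjoint interiors, meet $J$, and are longer than $J$. So there are at
most two of them. We put the corresponding sets $U(w)$, for all the
intervals $J_i$, into the third family. They cover the rest of $X$. Their
total weight is at most $2(8M^2)^\sigma\sum|J_i|^\sigma$, which we make less
than $1/4$.

\medskip
Now extract a finite subcover of $X$. Let $\mathcal C$ consist of the words
$w$ for the sets $U(w)$ in this subcover, and of the words $wb$ with finite
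$b\ge M'$ for the sets $U(w,M')$ in it. The words in $\mathcal C$ are
non-empty, their lengths are bounded by some $L$, and
$$
\sum_{w\in\mathcal C}K(w)^{-2s}\le 3/4 .
$$
Every word in $\LL$ is a prefix of an element of $X$. So if its length is at
least $L$, then it has a prefix in $\mathcal C$. Removing this prefix leaves
a word in $\LL$. Hence every word in $\LL$ can be written as
$w_1\ldots w_ku$, where $k\ge0$, $w_i\in\mathcal C$, and the length of $u$
is less than $L$. By~\eqref{eq_cont},
$$
Z(s)\le\sum_{k=0}^\infty\left(\frac34\right)^k\cdot
\sum_{j=0}^{L-1}\left(\sum_{b=1}^\infty b^{-2s}\right)^j<\infty .
$$
This is the required contradiction.
\end{proof}

\begin{proposition}\label{prop_dim}
If $\Omega+\Omega^*$ has positive Lebesgue measure, then
$\dim_H\Omega\ge1/2$.
\end{proposition}

\begin{proof}
Suppose that $\dim_H\Omega<1/2$. By Lemmata~\ref{lem_box}
and~\ref{lem_exp}, the set $\Omega^*\setminus\QQ$ has upper box dimension at
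most $1/2$. We use the inequality
$\dim_H(E\times F)\le\dim_HE+\overline{\dim}_BF$, valid for bounded sets
$E,F\subset\RR$, see~\cite[Chapter~7]{Fa}. It gives
$\dim_H(\Omega\times(\Omega^*\setminus\QQ))<1$. The set
$\Omega\times(\Omega^*\cap\QQ)$ is a countable union of copies of $\Omega$.
Therefore $\dim_H(\Omega\times\Omega^*)<1$. Addition is a Lipschitz map, so
$\Omega+\Omega^*$ has measure zero.
\end{proof}

\section{Prescribing the common factors}\label{sec_factors}

Consider the polynomials
\begin{align*}
r(y)&:=3y^5+2y^4+4y^3+3y^2+2y+1,\\
s(y)&:=3y^5-4y^4+y^2-6y+7 .
\end{align*}
We will use the values
\begin{equation}\label{eq_values}
r(1)=15,\qquad r'(1)=43,\qquad s(1)=1,
\end{equation}
and the following identity, which is checked by expanding:
\begin{equation}\label{eq_bezout}
(y^4-y^3+y+2)\,s(y)-(y^4-3y^3+2y^2+3y-4)\,r(y)=18 .
\end{equation}

\medskip
\noindent{\bf Remark.} The fraction $s(x^2)/((x+1)r(x^2))$ is the eleventh
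convergent to $g(x)$. It is used in~\cite{BZ2} with the prime $5$. The prime
$3$ is treated in~\cite{BZ1,BZ2} with the ninth convergent, which supplies
the two quartic polynomials in~\eqref{eq_bezout}. For our purpose both
primes must be handled by the same convergent.

\medskip
Fix an integer $a\ge2$ and put $\xi:=g(a)$. This number is positive
by~\eqref{def_g}. It is irrational because the sequence $(t_k)$ is not
eventually periodic. For $n\ge0$ define
$$
b_n:=a^{2^n},\qquad N_n:=\prod_{j=0}^{n-1}(b_j-1),\qquad
P_n:=N_n\,s(b_n^2),\qquad Q_n:=(b_n+1)\,r(b_n^2).
$$

\begin{lemma}\label{lem_limit}
We have $\lim_{n\to\infty}Q_n(Q_n\xi-P_n)=-6\xi$.
\end{lemma}

\begin{proof}
Write $u(y):=(y-1)g(y)=\sum_{k\ge0}c_ky^{-k}$. From~\eqref{def_g} we find
$$
(c_0,\ldots,c_{11})=(1,-2,0,2,-2,2,0,-2,0,2,0,-2).
$$
The coefficient of $y^{-j}$ in $r(y)u(y)$ is
$$
3c_{j+5}+2c_{j+4}+4c_{j+3}+3c_{j+2}+2c_{j+1}+c_j ,
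$$
where $c_k=0$ for $k<0$. For $j=-5,\ldots,0$ it takes the values
$3,-4,0,1,-6,7$. It vanishes for $j=1,\ldots,5$, and it equals $-2$ for
$j=6$. Thus
\begin{equation}\label{eq_pade}
r(y)u(y)-s(y)=-2y^{-6}+O(y^{-7})\quad\mbox{as }y\to\infty .
\end{equation}
By~\eqref{eq_func} we have $\xi=N_ng(b_n)$ and $(b_n+1)g(b_n)=u(b_n^2)$.
Together with~\eqref{eq_pade} this gives
$$
Q_n\xi-P_n=N_n\bigl(r(b_n^2)u(b_n^2)-s(b_n^2)\bigr)\sim-2N_nb_n^{-12}.
$$
It remains to note that $Q_n\sim3b_n^{11}$ and
$N_n=\xi/g(b_n)\sim\xi b_n$.
\end{proof}

\begin{definition}
We call a base $a\ge2$ \emph{admissible} if $a^4$ is congruent to $16$,
$31$, $61$ or $121$ modulo $225$.
\end{definition}

The base $2$ is admissible. If $a$ is admissible, then
$b_j\equiv1\pmod{15}$ for all $j\ge2$. Below, $\nu_\ell$ denotes the
$\ell$-adic valuation.

\begin{lemma}\label{lem_lift}
Let $a$ be admissible and let $\alpha,\beta\ge2$ be integers. Then there are
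infinitely many $n$ such that
\begin{equation}\label{eq_val}
\nu_3(r(b_n^2))=\alpha\quad\mbox{and}\quad\nu_5(r(b_n^2))=\beta .
\end{equation}
\end{lemma}

\begin{proof}
Squaring permutes the residues $16,31,61,121$ modulo $225$ cyclically. So
there is an index $n_0$ such that $z:=b_{n_0}^2\equiv121\pmod{225}$. Put
$$
z_k:=b_{n_0+4k}^2=z^{16^k},\qquad k\ge0 .
$$
Let $\ell\in\{3,5\}$. We have $\nu_\ell(z-1)=\nu_\ell(16-1)=1$. Recall that
$\nu_\ell(x^m-1)=\nu_\ell(x-1)+\nu_\ell(m)$ for all integers $m\ge1$ and
$x>1$ with $x\equiv1\pmod\ell$. Applying this twice, we get for $k>l$
$$
\nu_\ell(z_k-z_l)=1+\nu_\ell(16^k-16^l)=2+\nu_\ell(k-l).
$$
The quotient $(r(z_k)-r(z_l))/(z_k-z_l)$ is an integer congruent to
$r'(1)=43$ modulo $15$, so it is not divisible by $\ell$. Further, $225$
divides $(z-1)^2$, and therefore
$$
r(z)\equiv r(1)+r'(1)(z-1)\equiv15+43\cdot120=23\cdot225\equiv0\pmod{225}.
$$
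It follows that $\varphi(k):=r(z_k)/225$ is an integer for every $k\ge0$,
and that
$$
\nu_\ell(\varphi(k)-\varphi(l))=\nu_\ell(k-l)\quad\mbox{for }\ell=3,5 .
$$
Hence for every $m\ge1$ the function $\varphi$ induces an injective map of
$\ZZ/15^m\ZZ$ into itself, and so a bijection. Take
$m=\max\{\alpha,\beta\}$. The congruence
$\varphi(k)\equiv3^{\alpha-2}5^{\beta-2}\pmod{15^m}$ has infinitely many
solutions $k\ge 0$. For each of them, $n=n_0+4k$ satisfies~\eqref{eq_val}.
\end{proof}

\begin{lemma}\label{lem_gcd}
Let $a$ be admissible and put $\epsilon_a:=\gcd(a-1,2)$. If $n$
satisfies~\eqref{eq_val} and $n\ge2+\max\{\alpha,\beta\}$, then
$$
\gcd(P_n,Q_n)=\epsilon_a3^\alpha5^\beta .
$$
\end{lemma}

\begin{proof}
We first show that $s(b_n^2)$ is coprime to $Q_n$. By~\eqref{eq_values} we
have $s(b_n^2)\equiv1\pmod{b_n^2-1}$. So $s(b_n^2)$ is coprime to $b_n+1$
and to $3$. By~\eqref{eq_bezout}, the only remaining candidate for a common
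prime factor of $s(b_n^2)$ and $r(b_n^2)$ is $2$. But $r(0)$ and $r(1)$ are
odd, so all integer values of $r$ are odd. Thus
$\gcd(P_n,Q_n)=\gcd(N_n,Q_n)$.

If a prime $\ell$ divides $N_n$, then $b_n\equiv1\pmod\ell$, and so
$Q_n\equiv30\pmod\ell$. Hence only the primes $2$, $3$ and $5$ can divide
$\gcd(N_n,Q_n)$.

If $a$ is even, then $N_n$ is odd. If $a$ is odd, then $N_n$ is even and
$b_n\equiv1\pmod4$, so that $\nu_2(Q_n)=1$. This accounts for the factor
$\epsilon_a$. Finally, $15^{n-2}$ divides $N_n$ and $b_n+1$ is coprime to
$15$. So the exponents of $3$ and $5$ are $\alpha$ and $\beta$.
\end{proof}

\begin{proposition}\label{prop_approx}
Let $a$ be admissible and let $\alpha,\beta\ge2$. Then there are pairs of
coprime integers $(u_k,v_k)$ with $v_k\to\infty$ such that
$$
v_k|v_k\xi-u_k|\to\frac{6\xi}{\epsilon_a^2\,9^\alpha25^\beta}.
$$
If $a$ is even, then all $u_k$ and $v_k$ are odd.
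\end{proposition}

\begin{proof}
Let $n$ run through the sufficiently large indices given by
Lemma~\ref{lem_lift}, and let $u_k/v_k$ be the fractions $P_n/Q_n$ in lowest
terms. The limit follows from Lemmata~\ref{lem_limit} and~\ref{lem_gcd}. If
$a$ is even, then $P_n$ and $Q_n$ are odd, because $N_n$, $s(0)$ and $r(0)$
are odd.
\end{proof}

\section{Thue-Morse numbers}\label{sec_numbers}

The Thue-Morse number in base $a\ge2$ is
\begin{equation}\label{eq_taua}
\tau_a:=\sum_{k=0}^\infty\frac{t_k}{a^{k+1}}
=\frac12\left(\frac1{a-1}-g(a)\right),
\end{equation}
so that $\tau_2=\tau$. We now turn to the following problem.

\begin{problem}
Decide whether the limit set $\Omega(\tau_a)$ has positive Hausdorff
dimension.
\end{problem}

\subsection{The case $a=2$}

\begin{theorem}\label{th_limits}
For all integers $\alpha,\beta\ge2$ the number
$$
\lambda_{\alpha,\beta}:=\frac{3^{2\alpha-1}5^{2\beta}}{1-2\tau}
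$$
is a limit point of the sequence $q_n^{-1}|q_n\tau-p_n|^{-1}$, where
$p_n/q_n$ are the convergents to $\tau$. For every positive integer $M$, the
numbers $\lambda_{\alpha,\beta}$, and hence the terms of this sequence, are
dense modulo $M$.
\end{theorem}

\begin{proof}
Take the pairs $(u_k,v_k)$ from Proposition~\ref{prop_approx} with $a=2$, so
that $\xi=1-2\tau$. They are odd and coprime. Hence $u_k':=(v_k-u_k)/2$ is
an integer coprime to $v_k$, and
$$
v_k|v_k\tau-u_k'|=\tfrac12v_k|v_k\xi-u_k|\to
\frac{3\xi}{9^\alpha25^\beta}=\frac1{\lambda_{\alpha,\beta}}<\frac12 .
$$
By Legendre's theorem, $u_k'/v_k$ is a convergent to $\tau$ for large $k$.
This proves the first claim. The second follows from Theorem~F with $m_1=9$,
$m_2=25$ and $\theta=\lambda_{2,2}/M$.
\end{proof}

\begin{theorem}\label{th_tau}
We have $\ZZ+\Omega(\tau)+\Omega^*(\tau)=\RR$ and
$$
\dim_H\Omega(\tau)\ge\frac12 .
$$
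\end{theorem}

\begin{proof}
The set $\ZZ+\Omega(\tau)+\Omega^*(\tau)$ is closed, since
$\Omega(\tau)+\Omega^*(\tau)$ is compact. By Lemma~\ref{lem_perron} and
Theorem~\ref{th_limits} it is dense in $\RR$, so it equals $\RR$. In
particular $\Omega(\tau)+\Omega^*(\tau)$ has positive measure, and
Proposition~\ref{prop_dim} applies.
\end{proof}

\noindent{\bf Remark.} Theorem~\ref{th_tau} does not show that any given
block occurs in the expansion of $\tau$. The reason is that
Theorem~\ref{th_limits} controls the sum $x_n+y_n$ modulo one, but not the
two summands separately. Nor does the dimension bound imply that there are
many blocks of \emph{bounded} partial quotients. Indeed, by a theorem of
Good~\cite{G}, the numbers whose partial quotients tend to infinity already
form a set of dimension $1/2$.

\medskip
Theorem~\ref{th_limits} also has consequences for single partial quotients.

\begin{corollary}\label{cor_values}
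The constant $\tau$ has infinitely many recurrent values $A_1<A_2<\cdots$,
and they have the following properties.
\begin{enumerate}
\item For all $\alpha,\beta\ge2$, at least one of
$\lfloor\lambda_{\alpha,\beta}\rfloor-1$ and
$\lfloor\lambda_{\alpha,\beta}\rfloor$ is among them.
\item The ratios $A_{i+1}/A_i$ tend to $1$.
\item For all integers $M\ge1$ and $h$, infinitely many $A_i$ are congruent
to $h-1$ or to $h$ modulo $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The numbers $\lambda_{\alpha,\beta}$ are irrational, so the first property
follows from Theorem~\ref{th_limits} and Lemma~\ref{lem_perron}.

For the second, let $\eta>0$. Since $\log9/\log25$ is irrational, finitely
many non-negative multiples of $\log9$ meet every interval of length $\eta$
modulo $\log25$. Hence every interval $[X,e^\eta X]$ with $X$ large enough
contains some $\lambda_{\alpha,\beta}$. By the first property there is a
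recurrent value at distance less than $2$ from it.

For the third, Theorem~\ref{th_limits} provides infinitely many numbers
$\lambda_{\alpha,\beta}$ in $(h,h+1)+M\ZZ$. We apply the first property to
each of them.
\end{proof}

The first instances of Corollary~\ref{cor_values} are listed below.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$(\alpha,\beta)$&$\lambda_{\alpha,\beta}$&a recurrent value of $\tau$\\
\hline
$(2,2)$&$96377.94\ldots$&$96376$ or $96377$\\
$(3,2)$&$867401.47\ldots$&$867400$ or $867401$\\
$(2,3)$&$2409448.53\ldots$&$2409447$ or $2409448$\\
\hline
\end{tabular}
\end{center}

\subsection{Other bases and M\"obius images}

The admissible bases form $32$ residue classes modulo $225$. The smallest of
them are $2,4,11,16,22$ and $31$.

\begin{theorem}\label{th_bases}
Let $a$ be admissible, and let $\zeta$ be the image of $\tau_a$ under a
M\"obius transformation with rational coefficients and non-zero determinant.
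Then $\dim_H\Omega(\zeta)\ge1/2$.
\end{theorem}

\begin{proof}
By~\eqref{eq_taua} we can write $\zeta=(A\xi+B)/(C\xi+D)$, where $\xi=g(a)$,
the coefficients are integers and $\Delta=|AD-BC|\neq0$. Put
$$
\mu_{\alpha,\beta}:=\frac{\epsilon_a^2\,9^\alpha25^\beta}{6\xi},
$$
and choose $\alpha_0\ge2$ with $\mu_{\alpha_0,\alpha_0}>2\Delta$. Let $S$ be
the image of $\Omega(\zeta)+\Omega^*(\zeta)$ in $\RR/\ZZ$. It is compact.

Let $\alpha,\beta\ge\alpha_0$. By Proposition~\ref{prop_approx} and
Lemmata~\ref{lem_mobius} and~\ref{lem_perron}, there is a divisor $h$ of
$\Delta$ such that $h^2\mu_{\alpha,\beta}/\Delta$ lies in $S$ modulo one.
Multiplying by the integer $(\Delta/h)^2$, we find that
$\Delta\mu_{\alpha,\beta}$ lies modulo one in the compact set
$$
\bigcup_{h\mid\Delta}(\Delta/h)^2S .
$$
By Theorem~F the numbers $\Delta\mu_{\alpha,\beta}$ with
$\alpha,\beta\ge\alpha_0$ are dense modulo one. So this finite union is the
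whole of $\RR/\ZZ$. Multiplication by an integer maps null sets to null
sets, hence $S$ has positive measure. We conclude by
Proposition~\ref{prop_dim}.
\end{proof}

\end{document}
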